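\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\vac}{|0\rangle}
\newcommand{\cov}{\langle 0|}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ot}{\otimes}
\newcommand{\from}{\leftarrow}

\begin{document}
\title[Tetrahedron equation from Hecke symmetries]
{Tetrahedron equation from Hecke symmetries: construction and classification of the solutions with the ice rule}
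\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the Zamolodchikov tetrahedron equation that obey the two conservation laws of the $q$-oscillator solution, allowing arbitrary finite multiplicities and arbitrary spectral parameters.
We prove that in this class the tetrahedron equation reduces to the constant Yang--Baxter equation with a Hecke condition.
Every Hecke symmetry gives a solution, which for generic $q$ acts on the associated quantum matrix algebra.
Conversely, up to normalization, gauge transformations and twists, every nondegenerate solution comes from Hecke symmetries or from their generalization over finite-dimensional algebras.
Hecke symmetries of dimension one give the known 3D R, L, M and N and their truncations at roots of unity, and ordinary Fock spaces carry no other nondegenerate solution.
In higher dimension we obtain new solutions, some of them on spaces of exponential growth.
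\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
The tetrahedron equation \cite{Zam80} is the basic local relation of integrable lattice models in three dimensions.
Four planes $1,2,3,4$ meet in six lines $ij$, each line carries a vector space, and an operator $R_{ijk}$ acts on the lines $ij,ik,jk$.
The equation reads
\begin{equation}\label{te}
R_{234}R_{134}R_{124}R_{123}=R_{123}R_{124}R_{134}R_{234}.
\end{equation}
In two dimensions, quantum groups produce solutions of the Yang--Baxter equation, and the construction of \cite{RTF90} recovers a bialgebra from any solution.
No comparable correspondence has been available for \eqref{te}.

The best understood solution is the 3D R, which acts on three bosonic Fock spaces.
It was obtained from representations of quantized coordinate rings \cite{KV94,KS93}.
It was found again, together with its partly fermionic companion the 3D L, from an oscillator ansatz \cite{BS06}, and solutions built from Bose and Fermi oscillators were organized in \cite{Ser09}.
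The 3D R is also a transition matrix between PBW bases \cite{Ser08,KOY13}.
Yoneyama \cite{Yon20} showed that the quantum superalgebras of type A and rank two give, in the same way, the 3D L and two further operators, the 3D M and the 3D N.
All four operators preserve the sums $n_1+n_2$ and $n_2+n_3$ of occupation numbers.
We call this property the \emph{ice rule}.

Other constructions start from solutions of lower equations \cite{CS96,KS98}, from quantum cluster algebras \cite{IKSTY24} or from state integrals \cite{Yag26}.
They give sufficient conditions and do not describe all solutions of a given kind.
For the Yang--Baxter equation, classifications under a conservation law are known; see for instance \cite{MR21}.

\subsection{Motivation}
The paper \cite{Yon20} begins with the lack of a systematic way to solve \eqref{te}, and asks why the 3D R and the 3D L behave so much alike.
Its answer, through PBW bases, raises two further questions.
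Which algebraic data are really needed to produce a solution with the ice rule?
Does every such solution come from data of this kind?
We answer both questions, the second one under a nondegeneracy assumption.

\subsection{Main achievements}
A \emph{Hecke symmetry} \cite{Gur91} is an operator $S$ on the tensor square of a finite-dimensional space $W$ such that
\begin{equation}\label{hecke}
S_{12}S_{23}S_{12}=S_{23}S_{12}S_{23},\qquad S^2=\theta S+1,\qquad \theta=q-q^{-1}.
\end{equation}
A \emph{Hecke system} (Definition \ref{def:hs}) is a family of such operators with a common $\theta$, together with some automorphisms that play the role of spectral parameters.
In a Hecke system $\theta$ is allowed to be an operator which commutes with the matrix coefficients of $S$.

Our first result is a construction (Theorem \ref{thm:A}).
Attach a member of a Hecke system to each plane.
Then each line carries a canonical Fock module, and the four canonical operators $R_{ijk}$ satisfy \eqref{te} and the ice rule.
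There is no restriction on the Hecke symmetries, and $q$ may be a root of unity.
For generic $q$ the Fock module is the quantum matrix algebra of the two symmetries meeting along the line (Proposition \ref{prop:size}).

Our second result is the converse (Theorem \ref{thm:B}).
Every nondegenerate solution with the ice rule arises in this way, up to scalar factors, a twist and a gauge transformation.
Nondegeneracy asks that a few amplitudes of low degree be invertible or injective and that the state spaces be irreducible.
We assume no oscillator algebra, no parameter $q$ and no quantum group.
The braid relation and the quadratic relation \eqref{hecke} are derived from \eqref{te}.
In particular, the one-particle space of a normalized solution is an associative algebra, and the solutions for which it is a matrix algebra are in bijection with Hecke symmetries equipped with an automorphism (Corollary \ref{cor:matrix}).

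For $\dim W=1$, \eqref{hecke} has the two solutions $S=q$ and $S=-q^{-1}$.
The 3D R, L, M and N correspond to the four ways of choosing these roots on the two outer planes of a vertex, and the list of \cite{Yon20} is complete (Corollary \ref{cor:fock}).
For $\dim W>1$ there are many Hecke symmetries, and the resulting solutions of \eqref{te} appear to be new outside the standard case.

The proofs use three known ideas.
We glue Hecke symmetries as in Majid--Markl \cite{MM96}.
We deduce \eqref{te} from the uniqueness of an intertwiner, as in \cite{KV94,KS93}.
In place of the representation theory used there, which is not available for general $S$, we define each module by its vacuum expectation values.
This is the minimal realization familiar from matrix product states \cite{FNW92}, whose uniqueness yields the pentagon equation in \cite{BMW17}.

\subsection{Outline}
Section \ref{sec:hs} introduces Hecke systems and their Fock modules.
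Section \ref{sec:te} defines the class of solutions under study.
The construction is carried out in Section \ref{sec:A} and the classification in Section \ref{sec:B}.
Section \ref{sec:ex} determines the Fock modules and works out examples.
Section \ref{sec:end} lists what is left open.

\section{Hecke systems and Fock modules}\label{sec:hs}
\subsection{Hecke systems}
Vector spaces are complex, and $P$ denotes the flip of two tensor factors.
If $X$ acts on a tensor square, $X_{ab}$ is its copy in the slots $a,b$ of a higher tensor power, and $X_a=X_{a,a+1}$.
If $L\in\End(U)\ot\End(F)$, then $L_a$ is the copy whose first factor acts in slot $a$.
The \emph{coefficients} of $L$ are the operators $(\xi\ot\mathrm{id})(L)$ on $F$, where $\xi\in\End(U)^*$.
We fix a set $I$ of labels.

\begin{definition}\label{def:hs}
A \emph{Hecke system} consists of finite-dimensional spaces $W_u$ $(u\in I)$, a family $A$ of subspaces $A_{uv}\subset\Hom(W_v,W_u)$ which contains the identities and is closed under composition, operators $\theta$ on each $W_u\ot W_v$ and $S^u$ on $W_u\ot W_u$, and invertible elements $\tau^{uv}\in A_{vv}$.
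They are subject to the following conditions.
\begin{itemize}
\item[(H1)] $\theta$ commutes with $P$ and with $a\ot b$ for all $a,b$ in $A$, and $\theta P$ lies in $A\ot A$.
\item[(H2)] $S^uP\in A_{uu}\ot A_{uu}$, $\ S^u_1S^u_2S^u_1=S^u_2S^u_1S^u_2$, and $(S^u)^2=\theta S^u+1$.
\item[(H3)] $\tau^{uv}\ot\tau^{uv}$ commutes with $S^v$, and $\tau^{uw}$ commutes with $\tau^{vw}$.
\end{itemize}
The system is \emph{ordinary} if $W_u\ne0$, $A_{uv}=\Hom(W_v,W_u)$ and $\theta=q-q^{-1}$ is a nonzero scalar.
\end{definition}

An ordinary system is a family of Hecke symmetries with the same $q$, and one may take for $\tau^{uv}$ any nonzero scalars.

\begin{example}
Let $W=A$ be a commutative Frobenius algebra with Casimir element $t\in A\ot A$, and let $r\in\C[t]$ satisfy $r^2=tr+1$.
Then $\theta=tP$, $S=rP$, $\tau=1$ is a Hecke system with one label.
For instance, take $A=\C[x]/(x^2)$, $t=x\ot1+1\ot x$ and $r=1+t/2+t^2/8$.
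Quadratic relations involving a Casimir element occur in the Frobenius Hecke algebras of \cite{RS20}.
\end{example}

\subsection{Glueing}
Fix labels $u_1,\dots,u_n$, not necessarily distinct, and write $W_i=W_{u_i}$.
Put $U=W_1\oplus\dots\oplus W_n$ and $\sA=\bigoplus_{i,j}A_{u_iu_j}\subset\End(U)$.
For a total order $\prec$ on $\{1,\dots,n\}$, define an operator on $U\ot U$ by
\begin{equation}\label{glue}
G^\prec=
\begin{cases}
S^{u_i}&\text{on }W_i\ot W_i,\\
P&\text{on }W_i\ot W_j,\ i\prec j,\\
P+\theta&\text{on }W_i\ot W_j,\ i\succ j.
\end{cases}
\end{equation}
Write $G=G^\prec$.
We have $GP\in\sA\ot\sA$.
A product $X$ of operators $G_a$ on $U^{\ot k}$ with underlying permutation $\pi$ therefore lies in $\sA^{\ot k}P_\pi$, where $P_\pi$ permutes the slots.
By (H1),
\begin{equation}\label{slide}
X\theta_{ab}=\theta_{\pi(a)\pi(b)}X .
\end{equation}
Call a vector \emph{sorted} if it lies in $W_{i_1}\ot\dots\ot W_{i_k}$ with $i_1\preceq\dots\preceq i_k$.
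Every other summand of $U^{\ot k}$ is reached from a sorted one by operators $G_a$ acting as flips.
Thus the sorted vectors generate $U^{\ot k}$ under the $G_a$.

For scalar $\theta$ the next lemma is due to \cite{MM96}.

\begin{lemma}\label{lem:glue}
We have $G^2=\theta G+1$ and $G_1G_2G_1=G_2G_1G_2$.
\end{lemma}
\begin{proof}
The quadratic relation is immediate from \eqref{glue}, (H1) and (H2).
Put $Z=G_1G_2G_1-G_2G_1G_2$.
The quadratic relation and \eqref{slide} give
\[
ZG_1=(\theta_{23}-G_2)Z,\qquad ZG_2=(\theta_{12}-G_1)Z.
\]
So $\ker Z$ is stable under $G_1$ and $G_2$, and it suffices to consider sorted vectors.
If the three indices are equal, use (H2).
Otherwise both products apply the same flips, and the same $S^{u_i}$ to the two slots with equal index if there are any.
\end{proof}

\subsection{Fock modules}
Let $n=2$, with labels $u,v$.
Write $W=W_u$, $W'=W_v$, $S=S^u$, $S'=S^v$, $\tau=\tau^{uv}$ and $U=W\oplus W'$.
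Let $G$ be the operator \eqref{glue} for the order with $W$ first, and $\bar G$ the one for the order with $W'$ first.
``Sorted'' refers to the first order.

\begin{definition}
A \emph{Fock module} for $(u,v)$ is a graded space $F=\bigoplus_{n\ge0}F_n$ with $F_0=\C\vac$, together with an element
\[
L=\begin{pmatrix}K&B\\C&D\end{pmatrix}\in\sA\ot\End(F),
\]
written in blocks with respect to $W\oplus W'$.
The blocks $K,B,C,D$ have degrees $0,1,-1,0$, and the following conditions hold.
\begin{itemize}
\item[(F1)] $\bar G\,L_2L_1=L_2L_1\,G$.
\item[(F2)] $K\vac=\vac$ and $D\vac=\tau\vac$.
\item[(F3)] The coefficients of $B$ generate $F$ from $\vac$, and the coefficients of $C$ have joint kernel $F_0$.
\end{itemize}
\end{definition}

We write $\cov$ for the projection to $F_0=\C$.
The following blocks of (F1) will be used.
They are read off from the shape of \eqref{glue}, without (H1)--(H3).
\begin{align}
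SB_2B_1&=B_2B_1S', & S'D_2D_1&=D_2D_1S',\label{c1}\\
K_2B_1&=SP\,B_1K_2, & D_2B_1&=B_1D_2\,PS',\label{c2}\\
C_2K_1&=K_1C_2\,PS, & C_2D_1&=S'P\,D_1C_2,\label{c3}\\
C_2B_1&=B_1C_2+\theta D_2K_1P, & PC_2B_1&=B_2C_1P+K_2D_1\theta,\label{c4}\\
D_2K_1&=K_1D_2, & D_2B_1S'&=PB_2D_1+\theta D_2B_1.\label{c5}
\end{align}

\begin{proposition}\label{prop:fock}
For each $(u,v)$ there is a Fock module $(F^{uv},L^{uv})$, unique up to an isomorphism fixing $\vac$.
Its graded components are finite-dimensional.
\end{proposition}
\begin{proof}
\emph{Step 1.}
We construct $\Phi_k\in\sA^{\ot k}$ such that
\begin{equation}\label{Phi}
\bar G_a\Phi_k=\Phi_kG_a\quad(1\le a<k),\qquad \Phi_kz=\hat\tau z\quad(z\text{ sorted}),
\end{equation}
where $\hat\tau$ applies $\tau$ in every slot of type $W'$.
There is at most one such operator, since sorted vectors generate.

Each summand of $U^{\ot k}$ equals $P_\pi(W^{\ot l}\ot W'^{\ot k-l})$ for a unique $l$ and a unique $\pi$ of minimal length in its coset modulo $\mathfrak S_l\times\mathfrak S_{k-l}$.
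Define $G_\pi$ and $\bar G_\pi$ by reduced words, using Lemma \ref{lem:glue}.
For $z\in W^{\ot l}\ot W'^{\ot k-l}$ we have $G_\pi z=P_\pi z$, and we put
\[
\Phi_k(G_\pi z)=\bar G_\pi\hat\tau z .
\]
Since $\bar G_\pi\in\sA^{\ot k}P_\pi$, we get $\Phi_k\in\sA^{\ot k}$.
In particular $\Phi_k$ commutes with every $\theta_{ab}$.
Let $s_a$ be the simple transposition $(a,a+1)$.
To check the first relation of \eqref{Phi} on $G_\pi z$, look at the types of the slots $a,a+1$.
\begin{itemize}
\item If they are $(W,W')$, then $s_a\pi$ is minimal and longer than $\pi$. The relation holds by definition.
\item If they are equal, then $s_a\pi=\pi s_b$ with $s_b\in\mathfrak S_l\times\mathfrak S_{k-l}$. So $G_aG_\pi=G_\pi G_b$, and likewise for $\bar G$. On sorted vectors $G_b=\bar G_b$, and this operator commutes with $\hat\tau$ by (H3).
\item If they are $(W',W)$, then $s_a\pi$ is minimal and shorter. So $G_aG_\pi=\theta_{a,a+1}G_\pi+G_{s_a\pi}$, and likewise for $\bar G$.
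\end{itemize}
This proves \eqref{Phi}.
Note that $\Phi_k$ preserves the number of slots of type $W$.

\emph{Step 2.}
For $x\in W$, $y\in W'$ and $z\in U^{\ot k-1}$ we claim that
\begin{equation}\label{first}
\Phi_k(x\ot z)=x\ot\Phi_{k-1}z,\qquad
\Phi_k(y\ot z)\in\tau y\ot\Phi_{k-1}z+W\ot U^{\ot k-1}.
\end{equation}
By \eqref{Phi} for $a\ge2$ we may assume $z=z'\ot z''$ with $z'\in W^{\ot l}$ and $z''\in W'^{\ot k-1-l}$.
The first claim is then clear.
For the second, $y\ot z=G_1\cdots G_l(z'\ot y\ot z'')$ is sent to $\bar G_1\cdots\bar G_l(z'\ot\tau y\ot\hat\tau z'')$.
On $W\ot W'$ we have $\bar G=P+\theta$, and the first slot ends in $W'$ only if $P$ is chosen all $l$ times.

\emph{Step 3.}
Let $\mathcal E$ be the tensor algebra of $\sA^*$, and let $E\in\sA\ot\mathcal E$ be the canonical element.
Define a linear form $\varphi$ on $\mathcal E$ by $\varphi(1)=1$ and $(\mathrm{id}\ot\varphi)(E_k\cdots E_1)=\Phi_k$.
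Put
\[
J=\{x\in\mathcal E\mid\varphi(\mathcal Ex)=0\},\qquad F=\mathcal E/J .
\]
Let $\vac$ be the class of $1$, and let $L$ be the action of $E$ on $F$.
By \eqref{Phi}, each coefficient $r$ of $\bar GE_2E_1-E_2E_1G$ satisfies $\varphi(\mathcal Er\mathcal E)=0$, so (F1) holds.
By \eqref{first}, (F2) holds and $C\vac=0$.
Give the blocks of $E$ the degrees $0,1,-1,0$.
Then $\varphi$ vanishes in nonzero degree, so $F$ is $\mathbb Z$-graded.

For a subspace $N\subset F$, let $\langle N\rangle$ be the subspace generated from $N$ by the coefficients of $B$.
Suppose that $N$ is killed by $C$ and stable under $K$ and $D$.
Then $\langle N\rangle$ is a submodule, by \eqref{c2}, \eqref{c4} and induction on the number of factors $B$.
Taking $N=\C\vac$ gives $F=\langle\C\vac\rangle$.
So $F$ has no negative degrees, $F_0=\C\vac$ and $\dim F_n<\infty$.
Now let $N$ be the joint kernel of the coefficients of $C$ in $F_n$, with $n>0$.
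It is stable under $K$ and $D$ by \eqref{c3}.
Then $\langle N\rangle$ is a submodule on which $\varphi$ vanishes, so it is zero by the definition of $J$.
This proves (F3).

\emph{Step 4.}
In any Fock module the operator $\cov L_k\cdots L_1\vac$ satisfies \eqref{Phi}.
The first relation follows from (F1).
On a sorted vector, the slots of type $W$ act first and contribute $K\vac=\vac$.
The remaining slots contribute $B$ or $D$, and only $D$ preserves degree zero.
So the vacuum expectation values are given by $\varphi$.
By (F3), the map $x\mapsto x\vac$ from $\mathcal E$ is onto, and every nonzero vector generates a submodule containing $\vac$.
Hence the kernel of this map is $J$.
\end{proof}

\begin{remark}\label{rem:abstract}
The conditions (H1)--(H3) and (F1)--(F3) can be written in terms of $\tau$ and the elements $SP$, $\theta P$ of $A\ot A$.
For example, (F1) reads $(\bar GP)L_1L_2=L_2L_1(GP)$.
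So the Fock modules, and the solutions constructed from them below, do not change if the spaces $W_u$ are replaced by another faithful representation of $A$.
\end{remark}

\section{Tetrahedron equation with the ice rule}\label{sec:te}
\subsection{Solutions of ice type}
For $u,v\in I$, let $V^{uv}=\bigoplus_{n\ge0}V^{uv}_n$ be a graded space with finite-dimensional components and $V_0^{uv}=\C\vac$.
A \emph{solution of ice type} is a family of operators
\[
R^{uvw}\in\End(V^{uv}\ot V^{uw}\ot V^{vw})\qquad(u,v,w\in I)
\]
which preserve $n_1+n_2$ and $n_2+n_3$, where $n_1,n_2,n_3$ are the three degrees, and satisfy \eqref{te} with $R_{ijk}=R^{u_iu_ju_k}$ for all $u_1,\dots,u_4\in I$.
The labels are the spectral parameters of the planes.
If $I$ is a point, this is the constant tetrahedron equation.

The ice rule defines graded operators $e^w$ on $V^{uv}$ and $d^u$ on $V^{vw}$ by
\[
R^{uvw}(f\ot\vac\ot\vac)=e^wf\ot\vac\ot\vac,\qquad
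R^{uvw}(\vac\ot\vac\ot f)=\vac\ot\vac\ot d^uf .
\]
The restriction of $R^{uvw}$ to the sector $n_1+n_2=1$ is an operator
\[
\bL=\begin{pmatrix}\mathbf K&\mathbf B\\ \mathbf C&\mathbf D\end{pmatrix}
\quad\text{on }(V_1^{uv}\oplus V_1^{uw})\ot V^{vw},
\]
whose blocks have degrees $0,1,-1,0$ on $V^{vw}$.
We call it the \emph{$L$-operator} of $R^{uvw}$.

\begin{definition}\label{def:nd}
The solution is \emph{nondegenerate} if $V_1^{uv}\neq0$ and the following conditions hold for all $u,v,w$.
\begin{itemize}
\item[(N1)] The operators $e^w$, $d^u$ and $\mathbf D\vac\in\End(V_1^{uw})$ are invertible, and the map $\mathbf B\vac\colon V_1^{uw}\to V_1^{uv}\ot V_1^{vw}$ is injective.
\item[(N2)] The coefficients of $\mathbf B$ generate $V^{vw}$ from $\vac$, and those of $\mathbf C$ have joint kernel $\C\vac$.
\end{itemize}
\end{definition}

On ordinary Fock spaces, with $R\ket{i,j,k}=\sum R^{abc}_{ijk}\ket{a,b,c}$, this says that the elements
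$R_{i00}^{i00}$, $R_{00k}^{00k}$, $R_{010}^{010}$, $R_{0,1,k}^{1,0,k+1}$ and $R_{1,0,k+1}^{0,1,k}$
do not vanish.

\subsection{Twists and normalization}
One may multiply each $R^{uvw}$ by a nonzero scalar, or apply a \emph{gauge transformation}, that is, graded isomorphisms of the spaces $V^{uv}$.
There is a third elementary operation.
An \emph{automorphism} is a family $g$ of invertible graded operators on the $V^{uv}$ which fix $\vac$, such that $g\ot g\ot g$ commutes with all $R^{uvw}$.

\begin{lemma}\label{lem:twist}
Let $g^x$ $(x\in I)$ be commuting automorphisms.
Then the \emph{twist}
\[
\bigl(1\ot(g^v)^{-1}\ot1\bigr)\,R^{uvw}\,\bigl(g^w\ot1\ot g^u\bigr)
\]
is again a solution of ice type, and it is nondegenerate if $R$ is.
\end{lemma}
\begin{proof}
Write $g_k^{ij}$ for $g^{u_k}$ acting on the line $ij$.
In the twisted left side of \eqref{te}, move $g_4^{12}g_4^{13}g_4^{23}$ through $R_{123}$, and use
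\[
g_2^{34}R_{134}(g_2^{13}g_2^{14})^{-1}=(g_2^{13}g_2^{14})^{-1}R_{134}\,g_2^{34}.
\]
This gives the untwisted left side, multiplied on the left by $(g_2^{13}g_2^{14}g_3^{14}g_3^{24})^{-1}$ and on the right by
$g_3^{12}\,g_4^{12}g_4^{13}g_4^{23}\,g_1^{23}g_1^{24}g_1^{34}\,g_2^{34}$.
On the right side, treat $g_1$ at $R_{234}$ and $g_3$ at $R_{124}$ in the same way.
The same two factors appear.
The last assertion is clear.
\end{proof}

Call a solution \emph{normalized} if $e^w=1$ for all $w$.

\begin{lemma}\label{lem:norm}
Up to scalar factors, every nondegenerate solution is a twist of a normalized one.
In a normalized nondegenerate solution, each $d^u$ is an automorphism.
\end{lemma}
\begin{proof}
Rescale so that each $R^{uvw}$ fixes the vacuum.
With the lines $14,24,34$ in the vacuum, \eqref{te} says that $e^{u_4}$ is an automorphism.
With only the line $12$ occupied, it says that $e^{u_3}$ and $e^{u_4}$ commute.
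Twisting by $g^x=(e^x)^{-1}$ gives a normalized solution, and twisting by $e^x$ undoes this.
Finally, with the lines $12,13,14$ in the vacuum, \eqref{te} says that $d^{u_1}$ is an automorphism.
\end{proof}

\section{From Hecke systems to the tetrahedron equation}\label{sec:A}
\subsection{The intertwiner}
Fix a Hecke system and labels $u_1,\dots,u_n$.
For $i<j$ write $F^{ij}$, $L^{ij}$, $\tau^{ij}$ for the objects attached to $(u_i,u_j)$.
Extend $L^{ij}$ to $U=W_1\oplus\dots\oplus W_n$ by the identity on the other summands.

Suppose that $j$ immediately follows $i$ in an order $\prec$, and let $\prec'$ be obtained by exchanging them.
Then
\begin{equation}\label{rll}
G^{\prec'}L^{ij}_2L^{ij}_1=L^{ij}_2L^{ij}_1G^{\prec}.
\end{equation}
On $(W_i\oplus W_j)^{\ot2}$ this is (F1).
Where neither slot is in $W_i\oplus W_j$ it is trivial.
If one slot is in $W_i\oplus W_j$ and the other is in a third summand, then both glued operators equal $P$ or both equal $P+\theta$, and $\theta$ commutes with $\sA\ot\sA$.

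Define ordered products
\[
T^{[k,n]}=T^{[k+1,n]}\,L^{kn}\cdots L^{k,k+2}L^{k,k+1},\qquad T^{[n,n]}=1 .
\]
For a matrix $T$ on $U$, write $T_{i\from j}$ for its block from $W_j$ to $W_i$.

\begin{lemma}\label{lem:cyclic}
The coefficients of $T^{[1,n]}$ generate $\bigotimes_{i<j}F^{ij}$ from the vacuum.
\end{lemma}
\begin{proof}
Suppose that all $F^{1j}$ are in the vacuum.
Since $C\vac=0$, the part of $T^{[1,n]}$ from $W_2\oplus\dots\oplus W_n$ to itself then acts as $T^{[2,n]}\operatorname{diag}(\tau^{12},\dots,\tau^{1n})$.
By induction on $n$, we obtain all vectors whose factors $F^{1j}$ are in the vacuum.
Next,
\[
T^{[1,n]}_{1\from j}=K^{1n}\cdots K^{1,j+1}B^{1j},
\]
and this acts as $B^{1j}$ as long as $F^{1,j+1},\dots,F^{1n}$ are in the vacuum.
So we can fill $F^{12},F^{13},\dots,F^{1n}$ in this order.
\end{proof}

Now let $n=3$, and put $T=L^{23}L^{13}L^{12}$ and $\bar T=L^{12}L^{13}L^{23}$.
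We record some of their blocks:
\begin{align}
T_{1\from2}&=K^{13}B^{12}, & \bar T_{1\from2}&=B^{12}K^{23}+K^{12}B^{13}C^{23},\label{b1}\\
T_{1\from3}&=B^{13}, & \bar T_{1\from3}&=B^{12}B^{23}+K^{12}B^{13}D^{23},\label{b2}\\
T_{2\from3}&=B^{23}D^{13}, & \bar T_{2\from3}&=D^{12}B^{23}+C^{12}B^{13}D^{23},\label{b3}
\end{align}
\begin{equation}\label{b4}
\bar T_{3\from1}=C^{13},\qquad \bar T_{2\from1}=C^{12}K^{13},\qquad \bar T_{3\from2}=D^{13}C^{23}.
\end{equation}

\begin{proposition}\label{prop:R}
There is a unique operator $R=R^{u_1u_2u_3}$ on $F^{12}\ot F^{13}\ot F^{23}$ which fixes the vacuum and satisfies
\begin{equation}\label{rlll}
R\,L^{23}L^{13}L^{12}=L^{12}L^{13}L^{23}\,R .
\end{equation}
It obeys the ice rule.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{vev}
\cov T_k\cdots T_1\vac=\cov\bar T_k\cdots\bar T_1\vac\qquad(k\ge0).
\end{equation}
Apply \eqref{rll} along the sequences of orders $123,213,231,321$ and $123,132,312,321$.
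It follows that both sides of \eqref{vev} intertwine the operators $G_a$ for the order $123$ with those for the order $321$.
So it suffices to compare them on a vector sorted for $123$.
Each side is a product of the three operators $\cov L^{ij}_k\cdots L^{ij}_1\vac$.
As in Step 4 above, such an operator acts on a sorted vector by $\tau^{ij}$ in each slot of type $W_j$.
The two products agree by (H3).

Let $\mathcal E$ be the tensor algebra of $\sA^*$.
It acts on $F^{12}\ot F^{13}\ot F^{23}$ through $T$ and through $\bar T$, and we write $x$ and $\bar x$ for the two actions of $x\in\mathcal E$.
For the second action, every nonzero submodule contains the vacuum.
Indeed, by (F3) the coefficients of $\bar T_{3\from1}$ lead from any nonzero vector to a nonzero vector of $F^{12}\ot\vac\ot F^{23}$.
On this subspace the other two blocks in \eqref{b4} act as $C^{12}$ and $\tau^{13}C^{23}$, and they lead to the vacuum.

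If $x\vac=0$, then \eqref{vev} gives $\cov\bar y\bar x\vac=0$ for all $y\in\mathcal E$, and so $\bar x\vac=0$.
By Lemma \ref{lem:cyclic}, the formula $R(x\vac)=\bar x\vac$ therefore defines an operator on the whole space.
It is the only one with the required properties.

Give $F^{ij}_m$ the weight $m(\epsilon_i-\epsilon_j)\in\mathbb Z^3$.
The coefficients of $T_{i\from j}$ and of $\bar T_{i\from j}$ have weight $\epsilon_i-\epsilon_j$.
So $R$ preserves weights, which is the ice rule.
\end{proof}

\subsection{Tetrahedron equation}
\begin{theorem}\label{thm:A}
For every Hecke system, the operators $R^{uvw}$ on $F^{uv}\ot F^{uw}\ot F^{vw}$ form a solution of ice type of the tetrahedron equation.
\end{theorem}
\begin{proof}
Let $n=4$.
The matrices $L^{ij}$ and $L^{kl}$ commute when $\{i,j\}$ and $\{k,l\}$ are disjoint.
By \eqref{rlll}, moving $R_{ijk}$ to the right replaces a factor $L^{jk}L^{ik}L^{ij}$ by $L^{ij}L^{ik}L^{jk}$.
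Abbreviate $L^{ij}$ by $(ij)$ and start from $T^{[1,4]}=(34)(24)(23)(14)(13)(12)$.
The operators $R_{123},R_{124},R_{134},R_{234}$, in this order, produce
\begin{gather*}
(34)(24)(14)(12)(13)(23),\qquad (12)(34)(14)(13)(24)(23),\\
(12)(13)(14)(34)(24)(23),\qquad (12)(13)(14)(23)(24)(34).
\end{gather*}
In the opposite order they produce
\begin{gather*}
(23)(24)(34)(14)(13)(12),\qquad (23)(13)(24)(14)(12)(34),\\
(23)(13)(12)(14)(24)(34),\qquad (12)(13)(23)(14)(24)(34).
\end{gather*}
The last products are equal.
So both sides of \eqref{te} intertwine $T^{[1,4]}$ with the same matrix, and both fix the vacuum.
They coincide by Lemma \ref{lem:cyclic}.
\end{proof}

\subsection{Nondegeneracy and invertibility}
Apply \eqref{rlll} to the block \eqref{b1} on $F^{12}\ot\vac\ot\vac$ and to the block \eqref{b3} on $\vac\ot\vac\ot F^{23}$.
With $d=d^{u_1}$ and $e=e^{u_3}$ we get
\begin{equation}\label{ed}
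e\,B^{12}=B^{12}e,\qquad d\,B^{23}\tau^{13}=\tau^{12}B^{23}d .
\end{equation}
By (F3), $e=1$ and $d$ is onto, hence invertible.
So the solution of Theorem \ref{thm:A} is normalized.

\begin{proposition}\label{prop:nd}
For an ordinary Hecke system the solution is nondegenerate.
There are identifications $F_1^{uv}\cong W_u^*\ot W_v$ under which the $L$-operator of $R^{uvw}$ is $(1\ot L^{vw})\,d^u$.
\end{proposition}
\begin{proof}
By \eqref{c4}, $C_2B_1\vac=\theta\tau_2P\vac$.
Since $\theta$ is a nonzero scalar, $B\vac$ is injective and its matrix elements are linearly independent.
They span $F_1^{uv}$, which gives the identification.
Now apply \eqref{rlll} to the blocks \eqref{b1} and \eqref{b2} on $\vac\ot\vac\ot f$.
This gives the formula for the $L$-operator.
Conditions (N1) and (N2) follow from it, together with (F2), (F3) and \eqref{ed}.
\end{proof}

An operator $X$ on $W\ot W$ is called \emph{closed} if the partial transpose $(XP)^{t_1}$ is invertible \cite{Gur91}.

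\begin{proposition}
If $(S^v)^{-1}$ is closed, then $R^{uvw}$ is invertible for all $u,w$.
\end{proposition}
\begin{proof}
We first show that $L=L^{vw}$ is invertible, writing $S=S^v$ and $S'=S^w$.
Put $B^{(n)}=B_n\cdots B_1\vac$.
Its matrix elements span $F_n$.
By \eqref{c2},
\[
D_0B^{(n)}=B^{(n)}\tau_0(PS')_{10}\cdots(PS')_{n0}.
\]
So $D$ is onto on $W_w\ot F_n$, hence invertible.
Put $Q=K-BD^{-1}C$.
From \eqref{c4}, \eqref{c2} and \eqref{c1} we get
\[
(BD^{-1}C)_2B_1=S^{-1}P\,B_1(BD^{-1}C)_2+\theta P\,B_1K_2 .
\]
Since $S-\theta=S^{-1}$, it follows that $Q_2B_1=S^{-1}P\,B_1Q_2$.
Therefore
\[
Q_0B^{(n)}=(S^{-1}P)_{n0}\cdots(S^{-1}P)_{10}B^{(n)}.
\]
On the matrix elements of $B^{(n)}$, the factors on the right act by their partial transposes.
So $Q$ is invertible, and so is $L$.

The kernel of $R$ is a graded submodule for $T$.
If it is nonzero, it contains a vector $f\neq0$ killed by $T_{2\from1}$ and $T_{3\from1}$, because these blocks lower $n_1+n_2$.
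Together they equal $L^{23}$ applied to the column $(C^{12},\,C^{13}K^{12})$.
Hence $C^{12}f=0$ and $C^{13}K^{12}f=0$, and (F2), (F3) give $f\in\vac\ot\vac\ot F^{23}$.
There $R$ acts by the invertible operator $d$, a contradiction.
So $R$ is injective, and it preserves finite-dimensional weight spaces.
\end{proof}

\section{From the tetrahedron equation to Hecke systems}\label{sec:B}
\subsection{The exchange relation}
Let $R$ be a normalized nondegenerate solution of ice type.
Fix a label $o$ and put
\[
W_u=V_1^{ou},\qquad d=d^o,\qquad L^{uv}=d^{-1}\bL,
\]
where $\bL$ is the $L$-operator of $R^{ouv}$.
Let $\delta$ be the action of $d$ on the spaces $W_u$.
Since $d$ is an automorphism, $L=L^{uv}$ satisfies
\begin{equation}\label{dd}
d^{-1}Ld=\delta L\delta^{-1}.
\end{equation}

Choose a basis $\{a_\alpha\}$ of $V_1^{oo}$.
The operator $R^{oou}$ defines operators $\sigma,\lambda_\alpha,\mu^\alpha$ on $W_u$ and $\rho^u$ on $W_u\ot W_u$ as follows.
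For $x,y\in W_u$, with $0$ denoting the vacuum,
\begin{equation}\label{low}
\begin{aligned}
(a_\alpha,0,0)&\mapsto(a_\alpha,0,0), & (0,x,0)&\mapsto(0,\sigma x,0)+\textstyle\sum_\alpha(a_\alpha,0,\mu^\alpha x),\\
(0,0,x)&\mapsto(0,0,\delta x), & (a_\alpha,0,x)&\mapsto(0,\lambda_\alpha x,0)+\cdots,\\
&& (0,x,y)&\mapsto\vac\ot\rho^u(x\ot y)+\cdots .
\end{aligned}
\end{equation}
The omitted terms have positive degree in the first factor.
The operator $\sigma$ is invertible by (N1), and it commutes with $\delta$.
Put $\gamma=\sigma\delta$, and define
\begin{equation}\label{data}
\theta=\sum_\alpha\gamma^{-1}\lambda_\alpha\ot\delta^{-1}\mu^\alpha\delta,\qquad
S^u=\gamma_1^{-1}\delta_2^{-1}\rho^u\delta_1P .
\end{equation}
Let $\mathcal B$ be the algebra of all families $b=(b_u)\in\prod_u\End(W_u)$ such that $b_u\oplus b_v$ commutes with $L^{uv}$ for all $u,v$.

\begin{lemma}\label{lem:exch}
We have $\theta\in\mathcal B\ot\mathcal B$.
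Each $L^{uv}$ satisfies {\rm(F1)}, where $G$ and $\bar G$ are defined by \eqref{glue} from the data \eqref{data}.
\end{lemma}
\begin{proof}
Consider \eqref{te} with the labels $(u_1,u_2,u_3,u_4)=(o,o,u,v)$, and put $U=W_u\oplus W_v$.
For $i=1,2$, say that the plane $i$ carries one particle if the lines $i3$ and $i4$ have total degree one.
The state of the particle is then a vector in $U$.
The operator $R_{i34}$ acts as $\bL$ if the plane $i$ carries one particle, and as $d$ on the line $34$ if it carries none.
The products $R_{124}R_{123}$ and $R_{123}R_{124}$ are computed from \eqref{low}.
We take four matrix elements of \eqref{te} on the line $12$.
\begin{enumerate}
\item From $\vac$ to $\vac$, with one particle on the plane 1 and none on the plane 2. We get $d\,\bL\,\sigma=\sigma\,\bL\,d$.
\item From $a_\alpha$ to $\vac$, with a single initial particle, on the plane 2. It moves to the plane 1, and we get $d\,\bL\,\lambda_\alpha=\lambda_\alpha\,d\,\bL$.
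\item From $\vac$ to $a_\alpha$, with a single initial particle, on the plane 1. It moves to the plane 2, and we get $\bL\,d\,\mu^\alpha=\mu^\alpha\,\bL\,d$.
\item From $\vac$ to $\vac$, with one particle on each plane. We get $\bL_2\bL_1X=\bar X\bL_1\bL_2$, where $X=\cov R_{124}R_{123}\vac$ and $\bar X=\cov R_{123}R_{124}\vac$.
\end{enumerate}
By (2) and (3), $\lambda_\alpha$ and $\mu^\alpha$ lie in $\mathcal B$.
By \eqref{dd}, so does $\delta^{-1}\mu^\alpha\delta$.
Relation (1) says $dLd^{-1}\sigma=\sigma L$, which by \eqref{dd} means $\gamma\in\mathcal B$.
Hence $\theta\in\mathcal B\ot\mathcal B$.

We now compute $X$ and $\bar X$.
On $W_u\ot W_u$ and $W_v\ot W_v$ both equal $\rho^u$ and $\rho^v$, respectively.
On the mixed summands, each particle can pass its vertex alone, which contributes $\sigma\ot\delta$.
The only other possibility is that the particle of the plane 1 splits at the first vertex, and the line $12$ is emptied again at the second.
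This contributes
\[
t=\Bigl(\sum_\alpha\lambda_\alpha\ot\mu^\alpha\Bigr)P,
\]
and it occurs for $X$ on $W_u\ot W_v$ and for $\bar X$ on $W_v\ot W_u$.
By \eqref{dd}, we have $\bL_2\bL_1=d^2\delta_2L_2L_1\delta_2^{-1}$ and $\bL_1\bL_2=d^2\delta_1L_1L_2\delta_1^{-1}$.
So (4) becomes
\[
L_2L_1\,\bigl(\gamma_1^{-1}\delta_2^{-1}X\delta_1P\bigr)=\bigl(\gamma_1^{-1}\delta_2^{-1}\bar X\delta_1P\bigr)\,L_2L_1 .
\]
The substitution $Y\mapsto\gamma_1^{-1}\delta_2^{-1}Y\delta_1P$ turns $\sigma\ot\delta$, $t$, $\rho^u$ into $P$, $\theta$, $S^u$.
The two brackets are therefore $G$ and $\bar G$.
\end{proof}

\subsection{Classification}
Let $A_{uv}$ be the space of linear maps $a\colon W_v\to W_u$ with $ab_v=b_ua$ for all $b\in\mathcal B$.
Then $L^{uv}\in\sA\ot\End(V^{uv})$.
Define $\tau^{uv}\in A_{vv}$ by $D\vac=\tau^{uv}\vac$.
It is invertible by (N1).

Now apply \eqref{te} to four planes numbered $0,1,2,3$, where the plane $0$ has the label $o$ and carries one particle.
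Extended by the identity, $dL^{ij}$ is the restriction of $R_{0ij}$ to this sector.
Since $d\ot d\ot d$ commutes with $R_{123}$, we obtain
\begin{equation}\label{rlll2}
R_{123}\,L^{23}L^{13}L^{12}=L^{12}L^{13}L^{23}\,R_{123}.
\end{equation}

\begin{lemma}\label{lem:axioms}
The data $W_u$, $A$, $\theta$, $S^u$, $\tau^{uv}$ form a Hecke system, and $(V^{uv},L^{uv})$ is its Fock module for $(u,v)$.
\end{lemma}
\begin{proof}
Condition (F1) is Lemma \ref{lem:exch}, so \eqref{c1}--\eqref{c5} hold.
Condition (F2) follows from $e=1$ and the definition of $\tau$, and (F3) follows from (N2).
It remains to prove (H1)--(H3).
We use repeatedly that $B\vac$ is injective and that $\tau$ is invertible.

(H1). Since $\theta\in\mathcal B\ot\mathcal B$, it commutes with $A\ot A$.
Applying the two relations \eqref{c4} to the vacuum gives
\[
\cov C_2B_1\vac=\tau_2\theta P,\qquad P\cov C_2B_1\vac=\tau_1\theta .
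\]
The first shows that $\theta P\in A\ot A$.
Together they show that $P\theta P=\theta$.

(H2). We prove the assertions for $S'=S^v$, and put $r=PS'$.
By \eqref{c2},
\[
D_2B_1\vac=B_1\vac\,\tau_2r .
\]
For $b\in\mathcal B$, the operators $b_1$ and $b_2$ (here $b$ acting in the slots 1 and 2) commute with the left side and with $B_1\vac\tau_2$.
So they commute with $r$.
Thus $r\in A\ot A$, and also $S'P=PrP\in A\ot A$.

The second relation of \eqref{c2} can be written as $PD_2B_1=B_2D_1S'$.
Together with \eqref{c5} and (H1), it gives
\[
B_2D_1S'^2=PD_2B_1S'=B_2D_1+\theta PD_2B_1=B_2D_1(1+\theta S').
\]
Applying this to the vacuum yields $S'^2=\theta S'+1$.

By \eqref{c2} again, $D_3D_2B_1=B_1D_3D_2\,r_{13}r_{12}$.
By \eqref{c1}, $S'_{23}$ commutes with $D_3D_2B_1$ and with $B_1D_3D_2$.
Applying this to the vacuum yields $S'_{23}r_{13}r_{12}=r_{13}r_{12}S'_{23}$.
Now $r_{13}r_{12}=P_{13}P_{12}S'_{23}S'_{12}$ and $S'_{23}P_{13}P_{12}=P_{13}P_{12}S'_{12}$.
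So this is the braid relation.

(H3). The second relation of \eqref{c1} on the vacuum says that $\tau\ot\tau$ commutes with $S'$.
The block $3\from3$ of \eqref{rlll2} on the vacuum says that $\tau^{23}\tau^{13}=\tau^{13}\tau^{23}$.
\end{proof}

\begin{theorem}\label{thm:B}
Every nondegenerate solution of ice type of the tetrahedron equation is obtained from the solution attached to a Hecke system by a gauge transformation, a twist and scalar factors.
For a normalized solution the gauge transformation alone suffices.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:norm} we may assume that the solution is normalized.
Lemma \ref{lem:axioms} provides a Hecke system.
By Proposition \ref{prop:fock} there are graded isomorphisms $V^{uv}\cong F^{uv}$ which preserve $\vac$ and $L^{uv}$.
Each $R^{uvw}$ fixes the vacuum and satisfies \eqref{rlll2}, so it is the operator of Proposition \ref{prop:R}.
\end{proof}

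\subsection{The constant equation}
Let $I$ be a point, and let $R$ on $V^{\ot3}$ be normalized and nondegenerate.
Define a product on $V_1$ by $a\cdot b=\lambda_ab$, where $\lambda$ is extended linearly from \eqref{low}.
Thus $a\cdot b$ is the amplitude for the particles $a$ and $b$ on the outer lines to merge into one on the middle line.
The matrix elements of $C$ between $V_1$ and $V_0$ are the right multiplications for this product.
They commute with the $\lambda_a\in\mathcal B$, so \emph{$V_1$ is an associative algebra}.

\begin{corollary}\label{cor:matrix}
Theorem \ref{thm:A} gives a bijection between the following two sets.
\begin{itemize}
\item[(a)] Isomorphism classes of pairs $(S,\tau)$, where $S$ is a Hecke symmetry on $\C^N$ with $\theta\ne0$, and $\tau\in GL_N(\C)$ is such that $\tau\ot\tau$ commutes with $S$.
\item[(b)] Gauge classes of normalized nondegenerate constant solutions of ice type whose algebra $V_1$ is isomorphic to $\mathrm{Mat}_N(\C)$.
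\end{itemize}
\end{corollary}
\begin{proof}
Start from (b).
The algebra $\mathcal B$ contains the left multiplications of $V_1$, and $A$ contains the right multiplications.
So $A$ is exactly the algebra of right multiplications, and $A\cong\End(\C^N)$.
By Remark \ref{rem:abstract} we may replace the module $V_1$ by $\C^N$.
Then $\theta$ is a scalar by (H1).
It is nonzero, because $\cov C_2B_1\vac=\tau_2\theta P$ is nonzero by (N2).
So the solution comes from a pair as in (a).

Conversely, take such a pair, and put $W=\C^N$.
By Proposition \ref{prop:nd}, $V_1=W^*\ot W$ and the $L$-operator is $(1\ot L)d$.
Since $\cov C_2B_1\vac=\theta\tau_2P$, right multiplication is a bijection from $V_1$ onto $1\ot\End(W)$.
So $V_1\cong\mathrm{Mat}_N(\C)$.
A gauge equivalence between two such solutions preserves the algebra of right multiplications, and so induces an isomorphism of the spaces $W$.
It also preserves the Fock module $d^{-1}(1\ot L)d$.
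This module determines $\tau$ by (F2), and it determines $S$ by \eqref{c2} on the vacuum.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{The Fock modules of an ordinary system}
Let $H_n$ be the Hecke algebra of $\mathfrak S_n$ with quadratic relation \eqref{hecke}.
It acts on $W^{\ot n}$ through $S$ and on $W'^{\ot n}$ through $S'$.

\begin{proposition}\label{prop:size}
For an ordinary Hecke system, $F_n^*$ is isomorphic to the image of the operator
\[
Y\longmapsto\sum_{\pi\in\mathfrak S_n}S_\pi\,Y\,S'_{\pi^{-1}}\qquad\text{on }\Hom(W'^{\ot n},W^{\ot n}).
\]
If $q^2$ is not a root of unity, then $F_n^*\cong\Hom_{H_n}(W'^{\ot n},W^{\ot n})$.
In that case $F$ is the quantum matrix algebra of {\rm\cite{RTF90,MM96}}, generated by the entries of $B$ with the relations $SB_2B_1=B_2B_1S'$.
\end{proposition}
\begin{proof}
Evaluation on $B^{(n)}=B_n\cdots B_1\vac$ embeds $F_n^*$ in $\Hom(W'^{\ot n},W^{\ot n})$.
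By \eqref{c1} the image consists of $H_n$-linear maps.
For $y\in\Hom(W',W)$, put $c(y)=\operatorname{tr}(yC)$.
By \eqref{c4} and \eqref{c5}, $c(y)B=Bc(y)+\theta KyD$.
Moving $K$ and $D$ to the vacuum by \eqref{c2} gives
\[
c(y)B^{(n)}=\theta\sum_{k=1}^nS_{k-1}\cdots S_1\,\bigl(y\tau\ot B^{(n-1)}\bigr)\,S'_1\cdots S'_{k-1}.
\]
By iteration,
\[
\cov c(y_n)\cdots c(y_1)B^{(n)}=\theta^n\sum_\pi S_\pi\,(y_1\tau\ot\dots\ot y_n\tau)\,S'_{\pi^{-1}}.
\]
These covectors span $F_n^*$ by (F3), which proves the first assertion.

On $H_n$-linear maps the operator is multiplication by the central element $\sum_\pi S_\pi S_{\pi^{-1}}$.
If $q^2$ is not a root of unity, then $H_n$ is split semisimple.
The central element acts on a simple module by its dimension times its Schur element, which is nonzero \cite[\S7.2]{GP00}.
So the image is all of $\Hom_{H_n}(W'^{\ot n},W^{\ot n})$.
This space is, by definition, dual to the degree $n$ part of the quantum matrix algebra.
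\end{proof}

\subsection{The case $\dim W_u=1$}
Here $S^u=s_u\in\{q,-q^{-1}\}$.
In the basis $\ket n=B^n\vac$ of $F^{uv}$, the relations \eqref{c2} and \eqref{c4} give
\[
K\ket n=s_u^n\ket n,\qquad D\ket n=\tau s_v^n\ket n,\qquad
C\ket n=\theta\tau\,\frac{1-(s_us_v)^n}{1-s_us_v}\,\ket{n-1}.
\]
If $s_us_v=-1$, then $F^{uv}$ is the fermionic Fock space with basis $\ket0,\ket1$.
Otherwise $s_us_v=q^{\pm2}$, and $F^{uv}$ is the bosonic Fock space, truncated to $n<\ell$ if $q^2$ has finite order $\ell$.
From \eqref{b1}, \eqref{b2} and \eqref{ed} we obtain
\begin{equation}\label{explicit}
R\ket{i,j,k}=(\tau^{12}/\tau^{13})^k\,(\bar T_{1\from3})^j(\bar T_{1\from2})^i\ket{0,0,k}.
\end{equation}
In the two blocks that appear, every factor $B^{13}$ comes with one factor $C^{23}$ or $D^{23}$.
So $R_{ijk}^{abc}$ depends on the parameters $\tau$ only through the factor $(\tau^{12}/\tau^{13})^k(\tau^{23})^b$.

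Take all $\tau$ equal to $-q$, and $s_v=q$ on the middle plane.
In the notation of \cite{Yon20}, the operator $R^{uvw}$ is the following.
\begin{center}
\begin{tabular}{c|c|c|c|c}\hline
$(s_u,s_w)$ & $(q,q)$ & $(-q^{-1},q)$ & $(q,-q^{-1})$ & $(-q^{-1},-q^{-1})$\\\hline
$R^{uvw}$ & $\mathscr R(q)$ & $\mathscr L(q)$ & $\mathscr M(q)$ & $\mathscr N(-q)$\\\hline
\end{tabular}
\end{center}
In the first case $L^{vw}$ is the $q$-oscillator matrix of \cite{BS06}, and \eqref{rlll} is the relation which characterizes the 3D R.
In the other cases \eqref{explicit} is a recursion with at most two terms.
For example, in the last case
\[
\bar T_{1\from3}\ket{0,j,0}=\ket{1,j,1}-q\ket{0,j+1,0},\qquad
\bar T_{1\from3}\ket{1,j,1}=-q^{-1}\ket{1,j+1,1},
\]
which gives
\[
R\ket{0,j,0}=(-q)^j\ket{0,j,0}+(-1)^{j-1}\,\frac{q^j-q^{-j}}{q-q^{-1}}\,\ket{1,j-1,1}.
\]
The choice $s_v=-q^{-1}$ amounts to replacing $q$ by $-q^{-1}$.

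\begin{corollary}\label{cor:fock}
Consider a nondegenerate solution of ice type with $\dim V_1^{uv}=1$ for all $u,v$.
Then there are $q\in\C^\times$ with $q^2\ne1$ and numbers $s_u\in\{q,-q^{-1}\}$ with the following property.
Up to diagonal factors on the left and on the right, each $R^{uvw}$ is one of
\[
\mathscr R(s_v),\quad \mathscr L(s_v),\quad \mathscr M(s_v),\quad \mathscr N(-s_v),
\]
truncated as above if $q^2$ is a root of unity.
\end{corollary}
\begin{proof}
In the Hecke system of Lemma \ref{lem:axioms}, each $W_u$ has dimension one.
Each $A_{uv}$ is nonzero, since $B\vac\neq0$.
By (H1), $\theta$ is a scalar which does not depend on the labels, and it is nonzero by (N2) and \eqref{c4}.
So the system is ordinary.
Now apply Theorem \ref{thm:B} and the computation above.
Gauge transformations and twists are diagonal, because the graded components have dimension at most one.
\end{proof}

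In particular, within this class the 3D R admits no elliptic or other deformation beyond $q$ and diagonal factors.

\subsection{Solutions of higher rank}
Any Hecke symmetry may be used, for instance the Cremmer--Gervais symmetries \cite{CG90} or the glueings of \cite{MM96}.
By Corollary \ref{cor:matrix}, non-isomorphic symmetries give solutions which are not gauge equivalent.

The following family is due to Gurevich \cite{Gur91}.
Let $N\geq2$, and let $E\in GL_N(\C)$ satisfy $\operatorname{tr}(E^{-1}E^t)=-q-q^{-1}$.
Then
\[
S^{ij}_{kl}=q\,\delta^i_k\delta^j_l+(E^{-1})_{ij}E_{kl}
\]
is a Hecke symmetry on $\C^N$.
Suppose that $q^2$ is not a root of unity.
The dimension $m_n$ of the joint $q$-eigenspace of $S_1,\dots,S_{n-1}$ on $(\C^N)^{\ot n}$ satisfies $\sum_nm_nz^n=(1-Nz+z^2)^{-1}$.
By Proposition \ref{prop:size}, $\dim F_n\ge m_n^2$.
For $N\ge3$ this grows exponentially, whereas finitely many oscillators give polynomial growth.
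So these solutions of \eqref{te} cannot be obtained by combining finitely many copies of the 3D R, L, M and N into a block.

\section{Concluding remarks}\label{sec:end}
We have shown that a Hecke system determines a solution of the tetrahedron equation with the ice rule, and that every nondegenerate solution of this type is obtained from one.
The transition matrices of type A in \cite{Yon20} are the case of one-dimensional Hecke symmetries.
The two kinds of planes, and with them the parallel between the 3D R and the 3D L, come from the two roots of the quadratic relation.

The classification has definite limits.
It uses the equation for all quadruples of labels, including repeated ones.
It requires a vacuum, so it does not cover cyclic representations or representations of the $q$-Weyl algebra.
Condition (N1) excludes the crystal limit $q=0$, and (N2) excludes the untruncated Fock space at roots of unity.
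Moreover, we have reduced the problem to Hecke systems but have not classified these.

We have not treated the 3D reflection equation.
It would be interesting to find the structure on a reflecting plane that plays the role of a Hecke symmetry, and to decide whether the operators of type B in \cite{Yon20} admit a similar characterization.

\end{document}
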